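\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\noi}{\noindent}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\al}{\alpha}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\G}{\Gamma}
\newcommand{\ft}{\widehat}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\jb}[1]{\langle #1 \rangle}

\numberwithin{equation}{section}

\begin{document}

\title[Nonlinear smoothing for KdV with random data]
{\bf A short proof of nonlinear smoothing for the periodic KdV with random initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

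\begin{abstract}
We give a short proof of T.~Oh's theorem on almost sure local well-posedness
and nonlinear smoothing for the periodic KdV with Gaussian data below $H^{-\frac12}(\T)$.
Each Fourier coefficient of the solution is corrected by a geometric series,
and the corrected coefficients satisfy an exact equation with no loss of derivatives.
Existence, stability and smoothing then follow from estimates at a fixed time.
The argument lowers the threshold from $s>-0.5316\ldots$ to $s>-\frac23$
and places the nonlinear part of the solution in $H^{-\frac13}(\T)$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Random data and nonlinear smoothing}
A dispersive equation with Gaussian initial data can often be solved at a regularity
where the deterministic iteration breaks down.
The reason, found by Bourgain \cite{BO96} for the cubic Schr\"odinger equation on $\T^2$,
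is that the solution differs from its linear evolution by a smoother function.
One then runs a contraction for this difference; see also \cite{BT, CO}.

T.~Oh \cite{OH} observed that this scheme fails for the periodic Korteweg-de Vries (KdV) equation
with data as rough as white noise, and he proved that the smoothing takes place nevertheless.
His proof iterates the Duhamel formula a second time
and rests on the trilinear $X^{s,b}$ estimates of Bourgain \cite{BO97}.
The purpose of this note is to prove his theorem by an elementary and self-contained argument.

\subsection{The periodic KdV equation}
Consider
\begin{equation}\label{KDV}
u_t+u_{xxx}+uu_x=0, \qquad u|_{t=0}=u_0, \qquad x\in\T=\R/2\pi\Z,
\end{equation}
with
\begin{equation}\label{IV}
u_0=u_0^\omega=\sum_{n\ne0}\frac{g_n(\omega)}{|n|^\al}e^{inx}.
\end{equation}
Here $g_1,g_2,\dots$ are independent standard complex Gaussians on $(\Omega,\mathcal F,P)$
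and $g_{-n}=\overline{g_n}$.
Let $H^s_0$ be the space of real, mean-zero elements of $H^s(\T)$.
Almost surely, $u_0$ lies in $H_0^{\al-\frac12-}:=\bigcap_{s<\al-\frac12}H^s_0$.
The case $\al=0$ is white noise.

We begin with what is known about \eqref{KDV}.
Iteration in $X^{s,b}$ spaces gives well-posedness in $H^s_0$ for $s\ge-\frac12$ \cite{BO93, KPV, CKSTT}.
Below this exponent the solution map is not uniformly continuous \cite{CCT}.
Normal form reductions \cite{BIT} give nonlinear smoothing for $s>-\frac12$ \cite{ET}.
McConnell and S.~Oh \cite{MO} reached $s>-\frac23$ for small data,
using a normal form in $X^{s,b}$-type spaces that depend on the data.
On the line, Chapouto, Correia and Ramos \cite{CCR} treated very rough Fourier-Lebesgue data
by a gauge transform and infinitely many normal form steps.

Complete integrability gives global well-posedness in $H^{-1}$,
by the work of Kappeler and Topalov \cite{KT} and of Killip and Vi\c{s}an \cite{KV}.
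Closest to this note is the work of Kappeler and Molnar \cite{KM2}.
For $0\le\dl<\frac12$, they showed that a solution stays bounded for all time in the norm
\begin{equation}\label{norm}
\|f\|_\dl:=\sup_{n\in\Z}\,(1+|n|)^{-\dl}|\ft f(n)|
\end{equation}
if this norm is finite initially.
In \cite{KM1} they also studied the smoothing property and the frequencies of rough solutions.
Both papers depend on the global Birkhoff coordinates for KdV.

Let $X$ be the completion of the smooth, real, mean-zero functions in the norm \eqref{norm}.
Write $S(t)=e^{-t\dx^3}$, and let $\pi_M$ be the projection onto the frequencies $|n|\le M$.

\begin{theorem}\label{THM}
Let $-\frac16<\al\le0$ and fix $\dl\in(-\al,\frac16)$.
There are $c,\beta>0$ such that, for every sufficiently small $T>0$,
one can find an event $\Omega_T$ for which the following hold.
\begin{enumerate}
\item[(i)] $P(\Omega_T^c)<e^{-c/T^\beta}$.

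\item[(ii)] If $\omega\in\Omega_T$, then \eqref{KDV} with the data \eqref{IV} has a solution
\[
u\in S(t)u_0+C([-T,T];H_0^{-\frac13})\subset C([-T,T];H_0^{\al-\frac12-}).
\]
It satisfies the Duhamel formula
\begin{equation}\label{Duhamel}
u(t)=S(t)u_0-\frac12\lim_{M\to\infty}\int_0^tS(t-t')\,\dx\big((\pi_Mu)^2\big)(t')\,dt',
\end{equation}
where the limit exists in $C([-T,T];H^{-4})$.

\item[(iii)] If $\omega\in\Omega_T$, then $u_0\in X$.
To each $v_0\in X$ with $\|v_0-u_0\|_\dl\le1$ there corresponds a solution $v$ on $[-T,T]$
in the sense of \eqref{Duhamel}. It is the classical solution when $v_0$ is smooth, and
\[
\sup_{|t|\le T}\|v(t)-u(t)\|_\dl\le2\|v_0-u_0\|_\dl .
\]
In particular, $u$ is the unique limit of the classical solutions
along all sequences of smooth data converging to $u_0$ in $X$.
\end{enumerate}
\end{theorem}

Theorem \ref{THM} contains \cite[Theorem 1.1]{OH},
where $\al>-\frac43+\frac{\sqrt{61}}6\approx-0.0316$
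and the nonlinear part lies in $H_0^{-\frac12+}$.
Formula \eqref{Duhamel} defines the nonlinearity by frequency truncation, in the manner of \cite{CH}.

The proof replaces $\ft u(n)$ by a nearby quantity $b_n$, given by a geometric series.
A few integrations by parts give an exact formula for $\dt b_n-in^3b_n$ (Proposition \ref{PROP:id}),
and one convolution inequality shows that it decays in $n$ (Proposition \ref{PROP:F}).
From there, \eqref{KDV} is handled like an ODE with a Lipschitz vector field.
We use no space-time Fourier norms, no spectral theory and no Birkhoff coordinates.
The only result that we import is classical:
smooth real periodic data have a unique global smooth solution \cite{BS, BO93}.

\begin{remark}
Uniqueness in \cite{OH} is meant in a mild sense.
For certain $0<\s<\s'<\frac16$ with $\s'>-\al$, the constructed solutions obey
$\|v-u\|_{C_tH^{-1/2-\s'}}\lesssim\|v_0-u_0\|_{\s}$ when $v_0$ is near $u_0$.
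This follows from (iii) on choosing $\max(\s,-\al)<\dl<\s'$.
\end{remark}

\begin{remark}
For large $|n|$, the quantity $b_n$ is not new.
It is the off-diagonal entry in the Lyapunov-Schmidt reduction of Hill's operator,
used to estimate spectral gaps by Kappeler and Mityagin \cite{KMi},
Djakov and Mityagin \cite{DM}, and P\"oschel \cite{PO}.
P\"oschel's \emph{adapted Fourier coefficients} are obtained by evaluating it
at an implicitly defined energy.
They also appear in \cite{KM2}, together with a bound of the type \eqref{G} below.
The idea of taking a resolvent quantity with a simple evolution as the unknown is used in \cite{KV}.
What we add is to freeze the energy at $n^2/4$,
to include the low modes by enlarging the resonant set,
and to compute the time derivative exactly.
We are not aware of an earlier occurrence of the resulting identity \eqref{id}.
\end{remark}

\begin{remark}
The method of \cite{OH} makes no use of integrability.
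Ours uses one algebraic fact from that theory, the commutator identity of Lax \cite{LAX},
which we verify below.
So the proof given here is specific to KdV and does not extend to non-integrable variants.
\end{remark}

Section \ref{SEC:2} fixes notation and Section \ref{SEC:3} collects four elementary lemmata.
Theorem \ref{THM} is proved in Section \ref{SEC:4}.
Its last subsection serves only to justify \eqref{Duhamel}.
It can be skipped if solutions are understood as limits of smooth solutions, as in \cite{KT, KV}.

\section{Notation}\label{SEC:2}

We write $e_n=e^{inx}$, $\int f=\frac1{2\pi}\int_0^{2\pi}f\,dx$,
$\ft f(n)=\int e_{-n}f$ and $\jb n=1+|n|$.
A prime denotes $\dx$.
The number $\dl\in(0,\frac16)$ is fixed, and $\eps:=\frac16-\dl$.
Constants implicit in $\lesssim$ and $\sim$ depend only on $\dl$ unless we say otherwise.

We use the norm \eqref{norm} with other exponents in place of $\dl$,
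and we let $A$ be the weighted Wiener algebra with norm
$\|h\|_A=\sum_m\jb m^{2\dl}|\ft h(m)|$.
Since $\jb{n-m}\le\jb n\jb m$, we have
\begin{equation}\label{prod}
\|fh\|_\s\le\|f\|_\s\|h\|_A, \qquad 0\le\s\le2\dl .
\end{equation}
For $R\ge1$, let $U_R$ be the set of smooth, \emph{complex-valued}, mean-zero functions $q$
with $\|q\|_\dl<R$.

\section{Basic lemmata}\label{SEC:3}

\begin{lemma}\label{LEM:sum}
If $\mu,\nu<1$, $\mu+\nu>1$ and $n\ne0$, then
\[
\sum_{m\ne0,n}|m|^{-\mu}|n-m|^{-\nu}\lesssim_{\mu,\nu}|n|^{1-\mu-\nu}.
\]
\end{lemma}

\begin{proof}
Sum separately over $|m|\le\frac12|n|$, over $|n-m|\le\frac12|n|$,
and over the remaining $m$, for which $|m|\sim|n-m|\gtrsim|n|$.
\end{proof}

The next lemma spares us all difference estimates.

\begin{lemma}\label{LEM:Cauchy}
Let $\Phi:U_R\to\C$ be holomorphic along complex lines, with $|\Phi|\le K$.
If $p,q\in U_{R/2}$, then $|\Phi(q)-\Phi(p)|\le\frac{2K}R\|q-p\|_\dl$.
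\end{lemma}

\begin{proof}
The function $\zeta\mapsto\Phi(p+\zeta(q-p))$ is holomorphic and bounded by $K$
on the disc of radius $R/(2\|q-p\|_\dl)$ about any point of $[0,1]$.
Apply Cauchy's estimate to its derivative.
\end{proof}

Randomness enters only through the following bound.

\begin{lemma}\label{LEM:prob}
Let $u_0$ be as in \eqref{IV}. For $\s>-\al\ge0$ and $K\ge1$, we have
$P(\|u_0\|_\s\ge K)\le C_{\al,\s}e^{-K^2/4}$.
If $\dl>-\al$, then $u_0\in X\cap H_0^{\al-\frac12-}$ almost surely.
\end{lemma}

\begin{proof}
Since $P(|g_n|\ge\lambda)\le e^{-\lambda^2/2}$, the probability is at most
\[
\sum_{n\ge1}e^{-K^2n^{2(\al+\s)}/2}\le e^{-K^2/4}\sum_{n\ge1}e^{-n^{2(\al+\s)}/4}.
\]
Hence, almost surely, $\|u_0\|_\s<\infty$ for all $\s>-\al$.
This gives $u_0\in H_0^{\al-\frac12-}$ and $\|u_0-\pi_Mu_0\|_\dl\to0$.
\end{proof}

The last lemma is the orthogonality argument behind the periodic $L^4$ estimates \cite{ZY, BO93}.
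It is needed only in Subsection \ref{SUBSEC:4.4}.

\begin{lemma}\label{LEM:orth}
Let $\lambda_k$ be integers, with no value taken more than twice.
Suppose that $T\le1$ and $|c_k|+|\dt c_k|\le\gamma_k$ on $[-T,T]$. Then
$\big\|\sum_kc_k(t)e^{i\lambda_kt}\big\|_{L^2(-T,T)}\lesssim\|\gamma\|_{\ell^2}$.
\end{lemma}

\begin{proof}
For constant $c_k$, use Plancherel's identity on $(-\pi,\pi)$.
In general, write $c_k(t)=c_k(-T)+\int_{-T}^T\mathbf 1_{t'<t}\,\dt c_k(t')\,dt'$
and use Minkowski's inequality.
\end{proof}

\section{On the KdV flow}\label{SEC:4}

We work with $q=-u/6$, for which \eqref{KDV} reads
\begin{equation}\label{KDVq}
\dt q=-q'''+6qq'.
\end{equation}
Smooth solutions conserve their mean, which will always be zero.
We write $V$ for the mean-zero primitive of $q$.

\subsection{Overview; modified Fourier coefficients}\label{SUBSEC:4.1}
The usual normal form for \eqref{KDVq} replaces $\ft q(n)$ by $\ft q(n)-\ft{V^2}(n)$.
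This removes the quadratic term, but leaves a cubic term that is still singular.
For large $|n|$, the series $b_n$ defined below begins with these same two terms.
Its higher terms remove the singular interactions of all orders.

Fix $R\ge1$, and let $N\ge1$ be an integer to be chosen. For $n\ne0$, put
\[
D_n=\dx^2-in\dx, \qquad \G_n=\{m\in\Z:|m(n-m)|\le N\}.
\]
The symbol of $D_n$ is $m(n-m)$.
The set $\G_n$ contains $0$ and $n$, and it is invariant under $m\mapsto n-m$.
Let $\Pi_n$ be the projection onto the frequencies in $\G_n$.
Let $G_n$ be the multiplier with symbol $\frac1{m(n-m)}$ outside $\G_n$ and $0$ on $\G_n$,
so that $D_nG_n=1-\Pi_n$.
As $3\dl=\frac12-3\eps$, Lemma \ref{LEM:sum} gives
\[
\sum_{m\notin\G_n}\frac{\jb m^{3\dl}}{|m(n-m)|}
\lesssim N^{-\eps}\sum_{m\ne0,n}|m|^{-\frac12-2\eps}|n-m|^{-1+\eps}
\lesssim N^{-\eps}|n|^{-\frac12}.
\]
We can therefore fix $N\sim R^{1/\eps}$ so that
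\begin{equation}\label{G}
\|G_n\phi\|_A\le\frac1{10R}\,|n|^{-\frac12}\|\phi\|_\dl \qquad\text{for all } n\ne0.
\end{equation}

Let $q\in U_R$.
By \eqref{prod} and \eqref{G}, the operator $\phi\mapsto G_n(q\phi)$
has norm at most $\frac1{10}|n|^{-\frac12}$ on $A$.
Hence the equation $f_n=1+G_n(qf_n)$ is solved by
\begin{equation}\label{h}
f_n=1+h_n, \qquad h_n=\sum_{k\ge1}(G_nq)^k1, \qquad \|h_n\|_A\le\tfrac19|n|^{-\frac12}.
\end{equation}
Define
\[
z_n=\Pi_n(qf_n), \qquad b_n=\ft{qf_n}(n)=\ft{z_n}(n), \qquad r_n=\ft q(n)-b_n=-\ft{qh_n}(n).
\]
By construction, \eqref{prod} and \eqref{h},
\begin{equation}\label{r}
D_nf_n=qf_n-z_n, \qquad |r_n(q)|\le\tfrac R9\jb n^\dl|n|^{-\frac12}.
\end{equation}
The series \eqref{h} converges uniformly on $U_R$, so $f_n\in A$ depends analytically on $q$.
Since $G_n$ gains two derivatives, the equation for $f_n$ shows that $f_n$ is smooth in $x$,
and smooth in $(x,t)$ when $q$ is.

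\subsection{Nonlinear analysis via an exact identity}\label{SUBSEC:4.2}
In this subsection we drop the index $n$ from $f$, $h$, $z$ and $D$.

\begin{proposition}\label{PROP:id}
If $q(t)\in U_R$ is a smooth solution of \eqref{KDVq}, then for $n\ne0$,
\begin{equation}\label{id}
\dt b_n=in^3b_n+F_n(q), \qquad F_n(q):=6\int e_{-n}V\big(qfz-z^2-fDz\big).
\end{equation}
\end{proposition}

\begin{proof}
Set $\psi=e^{-inx/2}f$ and $\chi=e^{-inx/2}z$, and let
\[
L=-\dx^2+q-\tfrac{n^2}4, \qquad B=-4\dx^3+6q\dx+3q'.
\]
We have $(\dx^2+\frac{n^2}4)e^{-inx/2}=e^{-inx/2}D$ as operators, so \eqref{r} says that $L\psi=\chi$.
The functions $\psi$ and $\chi$ are both periodic or both antiperiodic.
On such functions, $L$ is symmetric and $B$ is antisymmetric for the bilinear pairing $\int\phi_1\phi_2$.
Adding the two commutators
\begin{align*}
[-4\dx^3,L]&=-4q'''-12q''\dx-12q'\dx^2,\\
[6q\dx+3q',L]&=3q'''+12q''\dx+12q'\dx^2+6qq',
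\end{align*}
we obtain the Lax identity $[B,L]=-q'''+6qq'=\dt q$.

The frequencies of $z$ lie in $\G_n$, while those of $h=f-1$ lie outside $\G_n$.
Because $\G_n$ is invariant under $m\mapsto n-m$,
any two functions with these frequency supports satisfy $\int e_{-n}\phi_1\phi_2=0$. Thus
\begin{equation}\label{orth}
\int\chi\,\dt\psi=0, \qquad \int\psi\,\dt\chi=\dt b_n, \qquad
\int\psi\chi'''=\big(\tfrac{in}2\big)^3b_n .
\end{equation}
Differentiate $L\psi=\chi$ in time and pair the result with $\psi$.
By the first two identities in \eqref{orth}, we get $\dt b_n=\int(\dt q)\psi^2$.
The Lax identity and the third identity in \eqref{orth} now give
\[
\dt b_n=\int\psi\,[B,L]\psi=2\int\psi B\chi=in^3b_n+6\int q(\psi\chi'-\psi'\chi).
\]
Finally, write $q=V'$ and integrate by parts. The last term becomes
\[
6\int V(\psi''\chi-\psi\chi'')=6\int e_{-n}V(zDf-fDz),
\]
which equals $F_n(q)$ by \eqref{r}.
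\end{proof}

\begin{proposition}\label{PROP:F}
For $q\in U_R$ and $n\ne0$, we have $|F_n(q)|\lesssim R^3N^4|n|^{2\dl-\frac12}$.
\end{proposition}

\begin{proof}
We have $|\ft V(m)|\lesssim R|m|^{\dl-1}$ and $Vq=\frac12(V^2)'$. So, by Lemma \ref{LEM:sum},
\begin{equation}\label{Vq}
\int Vq=0, \qquad \|Vq\|_{2\dl}\lesssim R^2.
\end{equation}

\noi
$\bullet$ {\bf Case 1:} $|n|>N+1$. \quad
For $m\ne0,n$ we have $|m(n-m)|\ge|n|-1>N$, so $\G_n=\{0,n\}$.
Hence $Dz=0$ and $z=a_n+b_ne_n$, where $a_n=\int qf=\int qh$.
By \eqref{prod} and \eqref{h}, $|a_n|\lesssim R|n|^{-\frac12}$ and $|b_n|\lesssim R|n|^\dl$.
Since $V$ and $Vq$ have mean zero,
\[
\tfrac16F_n=b_n\int Vqh+a_n\ft{Vqf}(n)-a_n^2\ft V(n)-b_n^2\ft V(-n).
\]
By \eqref{prod}, \eqref{h} and \eqref{Vq}, this is
\[
\lesssim R^3\big(|n|^{\dl-\frac12}+|n|^{2\dl-\frac12}+|n|^{\dl-2}+|n|^{3\dl-1}\big)
\lesssim R^3|n|^{2\dl-\frac12}.
\]

\noi
$\bullet$ {\bf Case 2:} $|n|\le N+1$. \quad
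Now $\G_n\subset[-N-1,N+1]$ and $\|qf\|_\dl\lesssim R$.
Therefore $\|z\|_A\lesssim RN^{1+3\dl}\le RN^{\frac32}$ and $\|Dz\|_A\le N\|z\|_A$.
Applying \eqref{prod} with $\s=2\dl$ to each term in \eqref{id}, and using \eqref{Vq}, we get
$|F_n|\lesssim R^3N^3|n|^{2\dl}\lesssim R^3N^4|n|^{2\dl-\frac12}$.
\end{proof}

\subsection{Local well-posedness}\label{SUBSEC:4.3}
Let $\kappa=2+4/\eps$.
By Proposition \ref{PROP:F} and $N\sim R^{1/\eps}$, there is $c_0=c_0(\dl)\in(0,1]$ such that
$T:=c_0R^{-\kappa}$ satisfies
\begin{equation}\label{T}
T|F_n(q)|\le\tfrac R{100}|n|^{2\dl-\frac12}\le\tfrac R{100}, \qquad q\in U_R .
\end{equation}

\begin{proposition}\label{PROP:apriori}
Let $q$ and $p$ be smooth real solutions of \eqref{KDVq} with $q(0),p(0)\in U_{R/4}$.
Then, for $|t|\le T$, we have $q(t),p(t)\in U_{R/2}$ and
\begin{align}
|\ft q(n,t)-e^{in^3t}\ft q(n,0)|&\lesssim R|n|^{2\dl-\frac12}, \label{smooth}\\
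\|q(t)-p(t)\|_\dl&\le2\|q(0)-p(0)\|_\dl. \label{Lip}
\end{align}
\end{proposition}

\begin{proof}
As long as $q$ stays in $U_R$, integrating \eqref{id} gives
\begin{equation}\label{ODE}
\begin{split}
\ft q(n,t)-e^{in^3t}\ft q(n,0)
={}&r_n(q(t))-e^{in^3t}r_n(q(0))\\
&+\int_0^te^{in^3(t-t')}F_n(q(t'))\,dt'.
\end{split}
\end{equation}
For such $|t|\le T$, \eqref{r} and \eqref{T} yield
$\|q(t)\|_\dl\le(\frac14+\frac29+\frac1{100})R<\frac R2$.
By continuity in time, $q(t)\in U_{R/2}$ on all of $[-T,T]$, and likewise for $p$.
The same bounds give \eqref{smooth}.

Next, subtract the identities \eqref{ODE} for $q$ and $p$,
and apply Lemma \ref{LEM:Cauchy} to $r_n$ and $F_n$.
With $d=\sup_{|t|\le T}\|q(t)-p(t)\|_\dl$ and $d_0=\|q(0)-p(0)\|_\dl$, we find
\[
d\le d_0+\tfrac29(d+d_0)+\tfrac1{50}d .
\]
Hence $d\le2d_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM}]
Let $q_0\in X$ with $\|q_0\|_\dl<R/4$, and take smooth data converging to $q_0$ in $X$.
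By \eqref{Lip}, the corresponding solutions converge in $C([-T,T];X)$.
The limit $q$ does not depend on the sequence, it is the classical solution if $q_0$ is smooth,
and \eqref{smooth} and \eqref{Lip} hold for such limits.
Each Fourier coefficient of $q(t)-S(t)q_0$ is continuous in $t$.
So \eqref{smooth} and dominated convergence give
\[
q-S(t)q_0\in C([-T,T];H^s_0)\qquad\text{for all } s<-2\dl,
\]
and in particular for $s=-\frac13$.
We show in Subsection \ref{SUBSEC:4.4} that $u=-6q$ satisfies \eqref{Duhamel}.

Given a small $T>0$, let $R=(c_0/T)^{1/\kappa}\ge2$ and
\[
\Omega_T=\big\{\omega:\ u_0^\omega\in X\cap H_0^{\al-\frac12-},\ \|u_0^\omega\|_\dl<R\big\}.
\]
By Lemma \ref{LEM:prob}, $P(\Omega_T^c)\le Ce^{-R^2/4}$, which gives (i) with $\beta=2/\kappa$.
If $\omega\in\Omega_T$ and $v_0\in X$ satisfies $\|v_0-u_0\|_\dl\le1$, then $\|v_0/6\|_\dl<R/4$.
The previous paragraph, applied to $-u_0/6$ and $-v_0/6$, gives (ii) and (iii).
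\end{proof}

\subsection{Convergence of the nonlinear term}\label{SUBSEC:4.4}
It remains to prove \eqref{Duhamel}.
From now on, implicit constants may also depend on $R$.

\begin{proposition}\label{PROP:tail}
Let $q$ be as in Proposition \ref{PROP:apriori}.
If $n\ne0$, $M\ge2(|n|+N+1)$ and $|t|\le T$, then
\[
\bigg|\int_0^te^{-in^3t'}\int e_{-n}\big(q^2-(\pi_Mq)^2\big)\,dt'\bigg|\lesssim M^{3\dl-\frac12}.
\]
\end{proposition}

\begin{proof}
We first expand $r_k$. For $|k|>N+1$, Lemma \ref{LEM:sum} gives
\[
\ft{qG_k\phi}(k)=\sum_{\substack{j+m=k\\ jm\ne0}}\frac{\ft q(j)\ft\phi(m)}{jm}
=O\big(|k|^{2\dl-1}\|\phi\|_\dl\big).
\]
Taking $\phi=qf_k$, and using \eqref{r} for $|k|\le N+1$, we get
$|r_k|\lesssim|k|^{2\dl-1}$ for all $k\ne0$.
In particular, $(b_k)\in\ell^2$ because $q$ is smooth, so the series below converge absolutely.
Now write $h_k=G_kq+G_k(qh_k)$ and recall that $\|qh_k\|_\dl\lesssim|k|^{-\frac12}$.
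For $|k|>N+1$, we obtain
\begin{equation}\label{exp}
r_k=-2\sum_{\substack{j+m=k\\0<|j|<|m|}}\frac{\ft q(j)\,b_m}{jm}+O\big(|k|^{2\dl-\frac32}\big).
\end{equation}
Here we used the symmetry in $j$ and $m$, dropped the term $j=m$ at a cost $O(|k|^{2\dl-2})$,
and replaced $\ft q(m)$ by $b_m$.
Since $|m|>\frac12|k|$, the last step costs
$\sum|j|^{\dl-1}|m|^{2\dl-2}\lesssim|k|^{3\dl-2}$.

Let $I=\{k:\max(|k|,|n-k|)>M\}$.
This set is invariant under $k\mapsto n-k$, and on it $|k|\sim|n-k|$, with both larger than $M/2$.
We have
\[
\int e_{-n}\big(q^2-(\pi_Mq)^2\big)=\sum_{k\in I}\big(r_kr_{n-k}+b_kb_{n-k}+2b_kr_{n-k}\big).
\]
Put $w_k=e^{-ik^3t}b_k$.
By Propositions \ref{PROP:id} and \ref{PROP:F}, $|w_k|+|\dt w_k|\lesssim|k|^\dl$.

\medskip
\noi
$\bullet$ {\bf Case 1:} the terms $r_kr_{n-k}$. \quad
Their sum is $O(M^{4\dl-1})$.

\medskip
\noi
$\bullet$ {\bf Case 2:} the terms $b_kb_{n-k}$. \quad
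Since $e^{-in^3t}b_kb_{n-k}=e^{-3ink(n-k)t}w_kw_{n-k}$,
one integration by parts bounds the time integral by $O(|k|^{2\dl-2})$.
The sum over $I$ is $O(M^{2\dl-1})$.

\medskip
\noi
$\bullet$ {\bf Case 3:} the terms $b_kr_{n-k}$. \quad
By \eqref{exp}, their sum is
\[
-2\sum_{j\ne0}\frac{\ft q(j)}j\,\Sigma_j+O\big(M^{3\dl-\frac12}\big), \qquad
\Sigma_j:=\sum_{\substack{k\in I,\ k+m=n-j\\|m|>|j|}}\frac{b_kb_m}m .
\]
For $j=n$ we have $\Sigma_n=-\sum_{k\in I}b_kb_{-k}/k$.
The summand is odd in $k$, so the terms with $|k|>M$ cancel, and $|n|$ terms remain.
Hence $j=n$ contributes $O(|n|^\dl M^{2\dl-1})=O(M^{3\dl-1})$.

For $j\ne n$, write the summand of $\Sigma_j$ as $c_k(t)e^{i(k^3+m^3)t}$ with $c_k=w_kw_m/m$.
The phase $k^3+m^3=(n-j)^3-3(n-j)k(n-j-k)$ takes each value for at most two $k$.
Moreover $|m|>\max(|j|,\frac12|n-k|)$, so $|m|\gtrsim M+|j|$ and $|c_k|+|\dt c_k|\lesssim|m|^{2\dl-1}$.
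Lemma \ref{LEM:orth} gives $\|\Sigma_j\|_{L^2(-T,T)}\lesssim(M+|j|)^{2\dl-\frac12}$.
As $3\dl<\frac12$, these $j$ contribute at most a constant times
\[
\sum_{j\ne0}|j|^{\dl-1}(M+|j|)^{2\dl-\frac12}\lesssim M^{3\dl-\frac12}. \qedhere
\]
\end{proof}

To conclude, consider
\[
E_M(t)=q(t)-S(t)q(0)-3\int_0^tS(t-t')\,\dx\big((\pi_Mq)^2\big)(t')\,dt'.
\]
For smooth $q$ as above, we claim that
$|\ft{E_M}(n,t)|\lesssim|n|^3M^{3\dl-\frac12}$ for all $n\ne0$, $M\ge1$ and $|t|\le T$.
If $M\ge2(|n|+N+1)$, this follows from the Duhamel formula for \eqref{KDVq} and Proposition \ref{PROP:tail}.
Otherwise $M\lesssim|n|$, and it follows from the trivial bound
$|\ft{E_M}(n,t)|\lesssim|n|^\dl+|n|M^{1+2\dl}$.
For fixed $n$ and $M$, the inequality involves only finitely many Fourier coefficients of $q$,
so it passes to the limits constructed in Subsection \ref{SUBSEC:4.3}.
Hence $E_M\to0$ in $C([-T,T];H^{-4})$.
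This is \eqref{Duhamel} for $u=-6q$, and the proof of Theorem \ref{THM} is complete.

\end{document}
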